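\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{palatino}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\alph*),font=\upshape}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\HH}{\mathscr{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\title[Composition operators on rational de Branges--Rovnyak spaces]{Composition operators on rational de Branges--Rovnyak spaces: a short proof of the Alhajj--Fricain theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of R. Alhajj and E. Fricain which describes the bounded, compact and Hilbert--Schmidt composition operators on a de Branges--Rovnyak space $\HH(b)$ with $b$ rational and not inner. Starting from the standard description of $\HH(b)$, the proof needs only division by polynomials and the fact that a polynomial with all its zeros on the unit circle is cyclic in $H^2$. It also covers the Schatten classes and weighted composition operators.
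\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the operator $C_\varphi f=f\circ\varphi$, where $\varphi$ is an analytic self-map of the unit disk $\D$, on a de Branges--Rovnyak space $\HH(b)$. The function $b$ will be rational, bounded by $1$ on $\D$, and not inner.

On the Hardy space $H^2$, every composition operator is bounded by Littlewood's theorem, and J. Shapiro \cite{Sh} determined the compact ones. Since $\HH(b)\subseteq H^2$, one may regard $C_\varphi$ as a map from $\HH(b)$ to $H^2$. Its compactness was studied by Y. Lyubarskii and E. Malinnikova \cite{LM} for inner $b$, and by E. Fricain, M. Karaki and J. Mashreghi \cite{FKM} for general $b$. Other target spaces, adapted to $b$ and $\varphi$, are considered in \cite{MS,FHRT}.

When the target is $\HH(b)$ itself, boundedness can fail. D. Sarason and J.N. Silva \cite{SS} used a counting function to treat the local Dirichlet space, which corresponds to $b(z)=(1+z)/2$. The general rational case was settled by R. Alhajj and E. Fricain \cite{AF}. Let $\xi_1,\dots,\xi_n$ be the points of the unit circle $\T$ at which $|b|=1$. They showed that if $C_\varphi$ is bounded, then $\varphi\in\HH(b)$ and each $\varphi(\xi_j)$ lies in $\D\cup\{\xi_1,\dots,\xi_n\}$. Under these two conditions, they proved that $C_\varphi$ is bounded, compact or Hilbert--Schmidt exactly when the operator $W_{u,\varphi}g=u\cdot(g\circ\varphi)$ has the same property on $H^2$, for an explicit weight $u$. These are Theorems 3.5, 4.1 and 5.2 of \cite{AF}, in the numbering of the arXiv version.

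Their proof uses interpolating sequences for $H^\infty$, boundary Taylor expansions, Hermite interpolation, the description of the multipliers of $\HH(b)$ from \cite{FHR2}, an inversion lemma for these multipliers, and model spaces. E. Fricain, M. Karaki, J. Mashreghi and M. Ostermann \cite{FKMO} later extended the characterization to weighted composition operators. Their argument also relies on the multipliers, together with a splitting theorem for ranges of Toeplitz operators and an induction on orders of vanishing.

None of these tools is needed here. The space $\HH(b)$ is the sum of the polynomials and a closed subspace $a_1H^2$, where $a_1$ is a polynomial. The main difficulty is to show that a bounded $C_\varphi$ sends a specific subspace of finite codimension into $a_1H^2$. In \cite{AF} this rests on proving that certain boundary derivatives vanish. We check it instead on a dense set of polynomials, where it is a matter of divisibility, and conclude by continuity. The restriction on the values $\varphi(\xi_j)$ is then a consequence, and does not have to be proved beforehand. The weight $u$, and the idea of intertwining $C_\varphi$ with a weighted composition operator on a subspace of finite codimension, are taken from \cite{AF}. Our contribution is the density argument and the computation modulo $a_1H^2$ that feeds it.

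In Section~\ref{sec2}, we recall the description of $\HH(b)$ and prove two elementary lemmas. Section~\ref{sec3} deals with boundedness, and Section~\ref{sec4} with compactness and the Hilbert--Schmidt property. The last section, which is not needed for the theorem of Alhajj and Fricain, applies the same proof to the operators of \cite{FKMO}.

\section{Preliminaries on rational $\HH(b)$ spaces}\label{sec2}

\subsection{Definition and description of the space}
For $b\in H^\infty$ with $\|b\|_\infty\leq1$, the space $\HH(b)$ is the Hilbert space of analytic functions on $\D$ with reproducing kernel $(1-\overline{b(\lambda)}b(z))/(1-\overline{\lambda}z)$; see \cite{Sa,FM}. If $\|b\|_\infty<1$, it is $H^2$ with an equivalent norm. \textbf{From now on, $b$ is rational and not inner, $\|b\|_\infty=1$, and $\varphi:\D\to\D$ is analytic.}

The pythagorean mate of $b$ is the outer function $a$ with $a(0)>0$ and $|a|^2+|b|^2=1$ on $\T$. It is rational. Let $\xi_1,\dots,\xi_n$ be its distinct zeros on $\T$, let $m_1,\dots,m_n$ be their multiplicities, and put
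\[
a_1(z)=\prod_{j=1}^n(z-\xi_j)^{m_j},\qquad N=m_1+\dots+m_n.
\]
We write $\PP$ for the space of polynomials and $\PP_k$ for those of degree at most $k$, with $\PP_{-1}=\{0\}$.

The only fact about $\HH(b)$ that we borrow, and the starting point of \cite{AF} as well, is the following description from \cite{CR,FHR1}:
\begin{equation}\label{eq:Hb}
\HH(b)=a_1H^2\oplus\PP_{N-1}.
\end{equation}
More precisely, each $f\in\HH(b)$ can be written uniquely as $f=a_1\widetilde f+p_f$ with $\widetilde f\in H^2$ and $p_f\in\PP_{N-1}$, and
\[
\|f\|_b^2=\|\widetilde f\|_2^2+\|p_f\|_2^2
\]
defines a norm equivalent to the original one. The operator properties studied below are insensitive to such a change of norm, so \textbf{we always use $\|\cdot\|_b$}.

Thus $Vg=a_1g$ is an isometry from $H^2$ onto the closed subspace $a_1H^2$ of $\HH(b)$. By Euclidean division, $\HH(b)$ contains $\PP$. Finally, if $g\in H^2$ and $\xi\in\T$, the estimate $|g(z)|\leq\|g\|_2(1-|z|^2)^{-1/2}$ shows that $(z-\xi)g(z)\to0$ as $z\to\xi$ non-tangentially. Hence every $f\in\HH(b)$ has a non-tangential limit at $\xi_j$, namely
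\begin{equation}\label{eq:limit}
f(\xi_j)=p_f(\xi_j).
\end{equation}

\subsection{Two elementary lemmas}
The first lemma comes from the observation that, modulo $a_1H^2$, the symbol $\varphi$ may be replaced by the polynomial $p_\varphi$. Its conclusions are known: (a) follows from \cite[Proposition 3.1]{FHR2}, and (b) is essentially \cite[Lemma 2.3]{AF}. One identity gives both.

\begin{Lemma}\label{lem:subst}
Suppose that $\varphi\in\HH(b)$, and let $P\in\PP$.
\begin{enumerate}
\item The function $P\circ\varphi$ belongs to $\HH(b)$.
\item If $\prod_{j=1}^n(z-\varphi(\xi_j))^{m_j}$ divides $P$, then $P\circ\varphi\in a_1H^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $P(x)-P(y)=(x-y)D(x,y)$, where $D$ is a polynomial in two variables. Then
\[
P\circ\varphi=a_1\widetilde\varphi\,D(\varphi,p_\varphi)+P\circ p_\varphi.
\]
The first term is in $a_1H^2$ because $D(\varphi,p_\varphi)$ is bounded, and the second is a polynomial. This proves (a). In case (b), by \eqref{eq:limit}, the polynomial $P\circ p_\varphi$ is divisible by $\prod_j(p_\varphi-p_\varphi(\xi_j))^{m_j}$, and hence by $a_1$.
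\end{proof}

The second lemma records two classical facts about $H^2$. Part (b) is the simplest case of Beurling's theorem on outer functions \cite{Be}.

\begin{Lemma}\label{lem:H2}
Let $s$ and $t$ be monic polynomials, and let $d=\deg s$.
\begin{enumerate}
\item If all the zeros of $s$ lie in $\D$, there is a bounded operator $Q$ on $H^2$ such that $g-sQg\in\PP_{d-1}$ for every $g\in H^2$.
\item If all the zeros of $t$ lie on $\T$, then $t\PP$ is dense in $H^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $\lambda\in\D$, the operator $Q_\lambda g=(g-g(\lambda))/(z-\lambda)$ is bounded on $H^2$, and $g=(z-\lambda)Q_\lambda g+g(\lambda)$. Apply this successively to the $d$ zeros of $s$, and let $Q$ be the product of the corresponding operators.

(b) Let $\lambda\in\T$. If $h=\sum c_kz^k\in H^2$ is orthogonal to every $(z-\lambda)z^k$, then $c_{k+1}=\overline\lambda c_k$. So $|c_k|$ is constant and $h=0$. Multiplication by $z-\lambda$ therefore has dense range, and so does multiplication by $t$, a product of such operators. It remains to recall that $\PP$ is dense in $H^2$.
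\end{proof}

\section{Characterization of boundedness}\label{sec3}

\subsection{Reduction to a weighted composition operator on $H^2$}
When $\varphi\in\HH(b)$, put $\lambda_j=\varphi(\xi_j)\in\overline\D$ and define
\begin{equation}\label{eq:st}
s(z)=\prod_{j:\,|\lambda_j|<1}(z-\lambda_j)^{m_j},\qquad
t(z)=\prod_{j:\,|\lambda_j|=1}(z-\lambda_j)^{m_j},
\end{equation}
where an empty product equals $1$. The weight of Alhajj and Fricain is
\begin{equation}\label{eq:u}
u=\frac{(a_1\circ\varphi)(s\circ\varphi)}{a_1}.
\end{equation}
Let $M:H^2\to\HH(b)$ be the bounded operator $Mg=a_1sg$. The definition of $u$ says that, as analytic functions on $\D$,
\begin{equation}\label{eq:key}
C_\varphi Mg=a_1W_{u,\varphi}g,\qquad g\in H^2.
\end{equation}

The next result combines Theorems 3.5 and 4.1 of \cite{AF}.

\begin{Theorem}\label{thm:bounded}
For an analytic self-map $\varphi$ of $\D$, the following are equivalent:
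\begin{enumerate}
\item[(i)] $C_\varphi$ is bounded on $\HH(b)$;
\item[(ii)] $\varphi\in\HH(b)$ and $W_{u,\varphi}$ is bounded on $H^2$.
\end{enumerate}
When they hold, $\varphi(\xi_j)\in\D\cup\{\xi_1,\dots,\xi_n\}$ for $1\leq j\leq n$.
\end{Theorem}

\begin{proof}
(i)$\implies$(ii): first, $\varphi=C_\varphi z\in\HH(b)$. If $g\in t\PP$, then $Mg$ is a polynomial divisible by $st$, so $C_\varphi Mg\in a_1H^2$ by Lemma~\ref{lem:subst}(b). Now $C_\varphi M$ is continuous, $t\PP$ is dense in $H^2$ by Lemma~\ref{lem:H2}(b), and $a_1H^2$ is closed in $\HH(b)$. Hence $C_\varphi Mg\in a_1H^2$ for every $g\in H^2$. By \eqref{eq:key}, this means that $W_{u,\varphi}g\in H^2$ and $C_\varphi M=VW_{u,\varphi}$. Since $V$ is an isometry,
\begin{equation}\label{eq:W}
W_{u,\varphi}=V^*C_\varphi M,
\end{equation}
which is bounded.

(ii)$\implies$(i): let $d=\deg s$, take $Q$ from Lemma~\ref{lem:H2}(a), and define the bounded operator $L:\HH(b)\to H^2$ by $Lf=Q\widetilde f$. Then
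\[
(I-ML)f=a_1(\widetilde f-sQ\widetilde f)+p_f\in\PP_{N+d-1},\qquad f\in\HH(b).
\]
By Lemma~\ref{lem:subst}(a), $C_\varphi$ maps the finite-dimensional space $\PP_{N+d-1}$ into $\HH(b)$. So $F=C_\varphi(I-ML)$ is a bounded operator of finite rank on $\HH(b)$. By \eqref{eq:key},
\begin{equation}\label{eq:C}
C_\varphi=VW_{u,\varphi}L+F,
\end{equation}
which is bounded.

For the last assertion, note that $u=W_{u,\varphi}1\in H^2$. Letting $z\to\xi_j$ radially in $(a_1s)\circ\varphi=a_1u$ gives $a_1(\lambda_j)s(\lambda_j)=0$. Thus $\lambda_j$ is a zero of $a_1$ or lies in $\D$.
\end{proof}

\begin{Example}
The density step really uses the boundedness of $C_\varphi$. Take $b(z)=(1+z)/2$ and $\varphi(z)=-z$, so that $a_1(z)=z-1$, $s=1$ and $t(z)=z+1$. Here $u(z)=(1+z)/(1-z)$. The operator $W_{u,\varphi}$ sends $t\PP$ into $H^2$, since $u\cdot(t\circ\varphi)=1+z$. But $u\notin H^2$, and so $C_\varphi$ is unbounded on $\HH(b)$.
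\end{Example}

\subsection{Carleson measures}
As in \cite{AF}, Theorem~\ref{thm:bounded} can be made explicit by means of known results on $H^2$. Let $m$ be normalized Lebesgue measure on $\T$. For Borel sets $E\subseteq\overline\D$ and for $w\in\D$, put
\[
\mu_{u,\varphi}(E)=\int_{\varphi^{-1}(E)\cap\T}|u|^2\,dm,\qquad
I_{u,\varphi}(w)=\int_\T\frac{(1-|w|^2)\,|u|^2}{|1-\overline w\varphi|^2}\,dm.
\]
A finite measure $\mu$ on $\overline\D$ is a \emph{Carleson measure} if $\mu(\{z:|z-\xi|\leq\delta\})=O(\delta)$ as $\delta\to0$, uniformly in $\xi\in\T$. It is a \emph{vanishing Carleson measure} if the same holds with $o(\delta)$.

We quote the following from \cite{CH,GKP}. If $u\in H^2$, then $W_{u,\varphi}$ is bounded on $H^2$ if and only if $\mu_{u,\varphi}$ is a Carleson measure, if and only if $I_{u,\varphi}$ is bounded. It is compact if and only if $\mu_{u,\varphi}$ is a vanishing Carleson measure, if and only if $I_{u,\varphi}(w)\to0$ as $|w|\to1$.

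For the weight \eqref{eq:u}, each of these conditions forces $u\in H^2$. For the conditions on the operator, this is because $u=W_{u,\varphi}1$. Each of the others gives $u\in L^2(\T)$. As $u$ is the quotient of a bounded analytic function by the outer function $a_1$, Smirnov's theorem \cite[Theorem 2.11]{Du} then gives $u\in H^2$. We obtain \cite[Corollary 4.2]{AF}.

\begin{Corollary}
If $\varphi\in\HH(b)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $C_\varphi$ is bounded on $\HH(b)$;
\item[(ii)] $\mu_{u,\varphi}$ is a Carleson measure;
\item[(iii)] $\sup_{w\in\D}I_{u,\varphi}(w)<\infty$.
\end{enumerate}
\end{Corollary}

\section{Characterization of compactness and of the Hilbert--Schmidt property}\label{sec4}

The two formulas found above also give \cite[Theorem 5.2]{AF}. For $0<r<\infty$, let $\mathcal S_r$ denote the Schatten class of compact operators whose singular values lie in $\ell^r$. The Hilbert--Schmidt class is $\mathcal S_2$.

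\begin{Theorem}\label{thm:compact}
For an analytic self-map $\varphi$ of $\D$ and $0<r<\infty$, the following are equivalent:
\begin{enumerate}
\item[(i)] $C_\varphi$ is compact (respectively in $\mathcal S_r$) on $\HH(b)$;
\item[(ii)] $\varphi\in\HH(b)$ and $W_{u,\varphi}$ is compact (respectively in $\mathcal S_r$) on $H^2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Under either assumption, both conditions of Theorem~\ref{thm:bounded} hold, and so do \eqref{eq:W} and \eqref{eq:C}. Each of the classes considered contains the finite rank operators and is stable under sums and under composition with bounded operators. Hence \eqref{eq:W} gives (i)$\implies$(ii), and \eqref{eq:C} gives the converse.
\end{proof}

The explicit criteria of \cite[Corollaries 5.3 and 5.4]{AF} follow.

\begin{Corollary}
Suppose that $\varphi\in\HH(b)$.
\begin{enumerate}
\item $C_\varphi$ is compact on $\HH(b)$ if and only if $\mu_{u,\varphi}$ is a vanishing Carleson measure, if and only if $I_{u,\varphi}(w)\to0$ as $|w|\to1$.
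\item $C_\varphi$ is Hilbert--Schmidt on $\HH(b)$ if and only if
\[
\int_\T\frac{|u|^2}{1-|\varphi|^2}\,dm<\infty.
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (a) is Theorem~\ref{thm:compact} combined with the results quoted in Section~\ref{sec3}. In (b), both conditions imply $u\in H^2$, as before. By monotone convergence, the integral then equals $\sum_{k\geq0}\|u\varphi^k\|_2^2=\sum_{k\geq0}\|W_{u,\varphi}z^k\|_2^2$. This sum is finite if $W_{u,\varphi}\in\mathcal S_2$. Conversely, if it is finite, then $\sum c_kz^k\mapsto\sum c_ku\varphi^k$ is a Hilbert--Schmidt operator on $H^2$, and evaluation at points of $\D$ shows that it is $W_{u,\varphi}$. Now apply Theorem~\ref{thm:compact}.
\end{proof}

\section{The case of weighted composition operators}\label{sec5}

Let $v$ be analytic on $\D$. If $W_{v,\varphi}$ is bounded on $\HH(b)$, then $v=W_{v,\varphi}1$ and $v\varphi=W_{v,\varphi}z$ belong to $\HH(b)$. \textbf{In this section we assume that $v,v\varphi\in\HH(b)$}, but not that $\varphi\in\HH(b)$. Let $J$ be the set of indices $j$ for which $(z-\xi_j)^{m_j}$ does not divide $p_v$.

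Only Lemma~\ref{lem:subst} has to be adapted, by finding a substitute for $p_\varphi$. Parts (a) and (b) below were proved by a longer argument in \cite[Section 3]{FKMO}.

\begin{Lemma}\label{lem:weighted}
Let $P\in\PP$.
\begin{enumerate}
\item For $j\in J$, the function $\varphi$ has a non-tangential limit $\lambda_j$ at $\xi_j$.
\item The function $v\cdot(P\circ\varphi)$ belongs to $\HH(b)$.
\item If $\prod_{j\in J}(z-\lambda_j)^{m_j}$ divides $P$, then $v\cdot(P\circ\varphi)\in a_1H^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $e=\gcd(a_1,p_v)$ and $q=a_1/e$. The zeros of $q$ are the $\xi_j$ with $j\in J$, and $p_v/e$ vanishes at none of them. Since $v\in eH^2$ and $\varphi$ is bounded, $v\varphi$ lies in $eH^2$, and hence so does $p_{v\varphi}$. A rational function in $H^2$ has no pole on $\T$, so $e$ divides $p_{v\varphi}$. By B\'ezout's identity, there is $\pi\in\PP$ such that $a_1$ divides $p_{v\varphi}-\pi p_v$. Therefore
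\begin{equation}\label{eq:pi}
v(\varphi-\pi)\in a_1H^2.
\end{equation}

Let $j\in J$. As $z\to\xi_j$ non-tangentially, $v/e=q\widetilde v+p_v/e$ has a nonzero limit, while $(v/e)(\varphi-\pi)\in qH^2$ tends to $0$. This proves (a), with $\lambda_j=\pi(\xi_j)$.

With $D$ as in the proof of Lemma~\ref{lem:subst},
\[
v\cdot(P\circ\varphi)=v(\varphi-\pi)D(\varphi,\pi)+v\cdot(P\circ\pi).
\]
The first term is in $a_1H^2$ by \eqref{eq:pi}, and the second is in $a_1H^2+\PP$. This proves (b). In case (c), $q$ divides $P\circ\pi$, so the second term is in $eqH^2=a_1H^2$.
\end{proof}

Define $s$ and $t$ by \eqref{eq:st}, using only the indices $j\in J$, and put
\[
u=\frac{v\,(a_1\circ\varphi)(s\circ\varphi)}{a_1}.
\]
This is the weight of \cite{FKMO}, and the following result contains the reduction to $H^2$ in the main theorem of that paper.

\begin{Theorem}
Suppose that $v,v\varphi\in\HH(b)$, and let $0<r<\infty$. Then $W_{v,\varphi}$ is bounded (respectively compact, in $\mathcal S_r$) on $\HH(b)$ if and only if $W_{u,\varphi}$ is bounded (respectively compact, in $\mathcal S_r$) on $H^2$.
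\end{Theorem}

\begin{proof}
With $Mg=a_1sg$, we have $W_{v,\varphi}Mg=a_1W_{u,\varphi}g$ for $g\in H^2$. The derivations of \eqref{eq:W} and \eqref{eq:C} used only three properties of $C_\varphi$: the identity \eqref{eq:key}, the inclusion $C_\varphi\PP\subseteq\HH(b)$, and the inclusion $C_\varphi(st\PP)\subseteq a_1H^2$. By Lemma~\ref{lem:weighted}, $W_{v,\varphi}$ has all three. Thus $W_{u,\varphi}=V^*W_{v,\varphi}M$ if $W_{v,\varphi}$ is bounded, and $W_{v,\varphi}=VW_{u,\varphi}L+F$, with $F$ bounded of finite rank, if $W_{u,\varphi}$ is bounded. The result follows as in Theorem~\ref{thm:compact}.
\end{proof}

\end{document}
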